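# The exotic $Z\to Z'\gamma$ decay with arbitrary fermion mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

The fermions that cancel the anomalies of a new $U(1)$ gauge symmetry generally receive mass from both electroweak and $U(1)$ breaking, which makes their $Z$ and $Z'$ couplings off-diagonal and complex. We calculate the one-loop $Z\to Z'\gamma$ width for any anomaly-free fermion content with arbitrary mass matrices, keeping the full mass dependence. For heavy fermions, we prove that the Wess-Zumino coefficient is a convex combination of its values for unmixed spectra, and we find a CP-odd coupling that also fails to decouple. In the minimal $U(1)_B$ model, the known unmixed width is the maximum over all Yukawa couplings at fixed lightest charged mass. We also derive a lower bound, optimal in the heavy limit, from an identity relating the amplitude to $h\to\gamma\gamma$. For real Higgs Yukawa couplings with quadrature sum at most one, the width for a light $Z'_B$ lies between $0.32$ and $1.25$ times the anomaly-matching value. For large Yukawa couplings, the anomalon and quark loops can cancel.

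## I. Introduction

Baryon number and lepton number have mixed anomalies with the electroweak group of the Standard Model (SM). Gauging either one therefore requires new electroweak fermions, known as anomalons [1, 2]. Because these fermions are chiral, they leave Wess-Zumino (WZ) interactions at low energies [3, 4]. One consequence is the decay $Z\to Z'\gamma$, which is enhanced by $m_Z^2/m_{Z'}^2$ for a light $Z'$ [5].

Building on the vertex function of Ref. [6], Michaels and Yu [7] obtained the width at finite fermion masses for $U(1)_{B-L}$ and $U(1)_B$. They advocated the decay as an irreducible signal of an anomalous $U(1)$. Their calculation assumes flavor-diagonal couplings, with anomalon masses coming only from $U(1)_B$ breaking. Later treatments of the decay [8, 9], including the recent classification of minimal anomalon spectra [9], likewise neglect Higgs-induced anomalon masses.

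Such masses are allowed by the symmetries, and they change the amplitude at leading order. The closest work on this point is by Di Luzio, Nardecchia and Toni [10]. They gave general matching expressions for the WZ terms of infinitely heavy mixed anomalons, reduced them to closed form for a degenerate spectrum, and showed that longitudinal emission turns off for purely electroweak masses. Related loops with unequal fermion masses have been studied for the static moments of a vector boson [11], for SM neutral triple gauge couplings [12], and for axion couplings [13].

Here we remove the assumptions of diagonal couplings, degenerate or infinite masses, and CP conservation. We then determine how far mixing can move the rate in either direction. To our knowledge, the general width in Eq. (16), the convex decomposition in Eq. (21), the closed form in Eq. (32), and the bounds in Eqs. (23), (29) and (35) are new.

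In Sec. II we define the models. In Sec. III we derive the amplitude, study its heavy-fermion limit, and apply it to $U(1)_B$. Section IV uses Higgs and LEP data to bound the amplitude from below, and Sec. V gives the resulting range of the width. We conclude in Sec. VI. Appendix A contains comparisons with earlier results and a check using Goldstone boson equivalence.

## II. Models with two sources of fermion mass

### A. General fermion content

We group the electrically charged fermions into blocks of common charge $Q$ and color multiplicity $N$. For each block,

$$
\mathcal L\supset-(\bar\psi_LM\psi_R+\text{h.c.})+\sum_{\chi=L,R}\bar\psi_\chi\gamma^\mu\Big(eQA_\mu+\frac{g}{c_W}z^\chi Z_\mu+g_Xq^\chi Z'_\mu\Big)\psi_\chi .\tag{1}
$$

Here $M$ is an arbitrary complex square matrix. In the gauge basis, with indices $a,b$, the matrices $z^\chi=T_3^\chi-Qs_W^2$ and $q^\chi$ are diagonal.

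We write $M=\Omega_L\,\mathrm{diag}(m_i)\,\Omega_R^\dagger$. In the mass basis, with indices $i,j$, the couplings are the Hermitian matrices $\Omega_\chi^\dagger z^\chi\Omega_\chi$ and $\Omega_\chi^\dagger q^\chi\Omega_\chi$. In that basis we define $z^{V,A}=(z^L\pm z^R)/2$ and $q^{V,A}=(q^L\pm q^R)/2$.

The relevant anomaly coefficient of a set of blocks is

$$
\mathcal A=\sum NQ\,\mathrm{tr}\,(z^Lq^L-z^Rq^R),\tag{2}
$$

and it vanishes for the complete theory. We assume that there is no tree-level kinetic or mass mixing of the $Z'$, and that no electrically charged boson carries the new charge. The fermion triangles then give the entire one-loop amplitude.

### B. Gauged $U(1)_B$ symmetry

Our main example is the model of Refs. [2, 7]. The quarks have $q=1/3$ and contribute $\mathcal A=3/2$. The anomalons have lepton-like electroweak charges. They consist of doublets $L_L,L_R$ with $q=-1,2$, charged singlets $E_L,E_R$ with $q=2,-1$, and neutral singlets that play no role here. A scalar $\Phi$ of charge 3 breaks $U(1)_B$.

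The Yukawa terms $y_L\bar L_L\Phi^*L_R+y_E\bar E_L\Phi E_R+y_1\bar L_LHE_R+y_2\bar L_RHE_L$ give one block with $Q=-1$:

$$
M=\begin{pmatrix}m_L&\mu_1\\ \mu_2&m_E\end{pmatrix}=\frac1{\sqrt2}\begin{pmatrix}y_Lv_\Phi&y_1v\\ y_2^*v&y_Ev_\Phi\end{pmatrix},\tag{3}
$$

$$
z^L=z^R=z_0-\tfrac14\sigma_3,\qquad q^{L,R}=\tfrac12\mp\tfrac32\sigma_3,\qquad z_0=s_W^2-\tfrac14\simeq-0.02 .\tag{4}
$$

We denote the physical masses by $m_1\le m_2$ and define

$$
t=\ln\frac{m_2}{m_1},\qquad \mu^2=|\mu_1|^2+|\mu_2|^2,\qquad \xi=\frac{\partial\ln\det M}{\partial\ln v}=-\frac{2\mu_1\mu_2}{\det M}.\tag{5}
$$

The width calculated in Ref. [7] corresponds to $t=\mu=\xi=0$.

## III. The $Z\to Z'\gamma$ amplitude

### A. The generic amplitude

Let the $Z'$ and the photon have momenta $p$ and $k$, so that $\Delta\equiv m_Z^2-m_{Z'}^2=2p\cdot k$. The polarization vectors of the $Z$, $Z'$ and photon are $\varepsilon$, $\varepsilon'$ and $\varepsilon_\gamma$, with complex conjugation understood for the last two. We choose $\varepsilon_\gamma\cdot p=0$, and write $\hat\ell=\gamma\cdot\ell$ and $S_i(\ell)=(\hat\ell-m_i)^{-1}$. Up to an overall phase,

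$$
\mathcal M=\frac{egg_X}{16\pi^2c_W}\sum NQ\sum_{ij}\sum_{\chi\chi'}z^\chi_{ij}\,q^{\chi'}_{ji}\,T^{\chi\chi'}_{ij},\tag{6}
$$

$$
\begin{aligned}
T^{\chi\chi'}_{ij}=\int\frac{d^4\ell}{i\pi^2}\,\mathrm{Tr}\big[&\hat\varepsilon'P_{\chi'}S_i(\ell-k)\hat\varepsilon_\gamma S_i(\ell)\,\hat\varepsilon P_\chi S_j(\ell-p-k)\\
+\,&\hat\varepsilon'P_{\chi'}S_i(\ell)\,\hat\varepsilon P_\chi S_j(\ell-p-k)\hat\varepsilon_\gamma S_j(\ell-p)\big].
\end{aligned}\tag{7}
$$

Only $T^{LL}$ and $T^{RR}$ are superficially divergent, and for equal masses they are opposite by charge conjugation. Since the total $\mathcal A$ vanishes, we may subtract from each its value at a common reference mass without changing Eq. (6). All integrands then fall as $\ell^{-5}$, so momentum shifts are allowed and total derivatives integrate to zero. We leave this subtraction implicit.

Let $f=\hat\varepsilon_\gamma\hat k$ and $\bar u=1-u$. We combine the two propagators adjacent to the photon with a Feynman parameter $u$. Using $\hat k\hat\varepsilon_\gamma\hat k=0$ gives

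$$
S(\ell-k)\hat\varepsilon_\gamma S(\ell)=\int_0^1du\left[-\varepsilon_\gamma\cdot\frac{\partial S(n)}{\partial n}+\frac{u\,\hat nf+\bar u\,f\hat n+mf}{(n^2-m^2)^2}\right]_{n=\ell-uk}.\tag{8}
$$

This is the momentum-space form of the light-cone expansion of a propagator in a background field [14].

We apply Eq. (8) to the first diagram and shift $\ell\to\ell+uk$. We apply it to the second diagram with $u\leftrightarrow\bar u$. In both, line $i$ then carries momentum $\ell$ and line $j$ carries $\ell'=\ell-p_u$, where $p_u=p+\bar uk$. The two derivative terms add up to a total derivative and drop out.

We combine the remaining denominators with weight $x$ on line $i$ and $\bar x=1-x$ on line $j$. Define

$$
s=p_u^2=\bar um_Z^2+um_{Z'}^2,\quad D_0=xm_i^2+\bar xm_j^2,\quad D=D_0-x\bar xs-i0,\quad E=\frac{x\bar x}{D}.\tag{9}
$$

An unmarked $\int$ will mean $\int_0^1dx\int_0^1du$. The first diagram carries a weight $x$ and the second a weight $\bar x$. The momentum integral then acts on the numerators as

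$$
1\to-\frac1D,\qquad \hat\ell\hat\varepsilon\hat\ell',\ \hat\ell'\hat\varepsilon\hat\ell\ \to\ \hat\varepsilon_\star,\qquad \varepsilon_\star\equiv(\ln D-Es)\,\varepsilon+2E\,(p_u\cdot\varepsilon)\,p_u ,
$$

and likewise for $\varepsilon'$.

For a photon of definite helicity, either $f=fP_R$ or $f=fP_L$. In the first case, each trace has at most one surviving term. With

$$
\langle ab\rangle\equiv\mathrm{Tr}[f\hat a\hat b]=4\big[(k\cdot a)(\varepsilon_\gamma\cdot b)-(\varepsilon_\gamma\cdot a)(k\cdot b)\big],
$$

we obtain

$$
\begin{aligned}
T^{LL}&=\int\big[xu\langle\varepsilon\varepsilon'_\star\rangle-\bar x\bar u\langle\varepsilon_\star\varepsilon'\rangle\big],& T^{LR}&=-W_{ij}\langle\varepsilon\varepsilon'\rangle,\\
T^{RR}&=\int\big[x\bar u\langle\varepsilon_\star\varepsilon'\rangle-\bar xu\langle\varepsilon\varepsilon'_\star\rangle\big],& T^{RL}&=W_{ji}\langle\varepsilon\varepsilon'\rangle,
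\end{aligned}\tag{10}
$$

where $W_{ij}=m_im_j\int x/D$ and hence $W_{ji}=m_im_j\int\bar x/D$.

Angular momentum conservation allows two configurations. For $\sigma=+$, the $Z'$ is longitudinal and the $Z$ is transverse, with $p_u\cdot\varepsilon'=\bar u\,k\cdot\varepsilon'$. For $\sigma=-$, the roles are reversed and $p_u\cdot\varepsilon=-u\,k\cdot\varepsilon$. In units of $\langle\varepsilon\varepsilon'\rangle$,

$$
\begin{aligned}
\sigma=+:&\quad\langle\varepsilon\varepsilon'_\star\rangle=\ln D-Em_{Z'}^2,&\langle\varepsilon_\star\varepsilon'\rangle&=\ln D-Es,\\
\sigma=-:&\quad\langle\varepsilon\varepsilon'_\star\rangle=\ln D-Es,&\langle\varepsilon_\star\varepsilon'\rangle&=\ln D-Em_Z^2 .
\end{aligned}\tag{11}
$$

Two integrations by parts remove the logarithms:

$$
\begin{aligned}
\int_0^1du\,(u-\bar u)\ln D&=\Delta\int_0^1du\,u\bar uE,\\
\int_0^1dx\,(x-\bar x)(\ln D-Es)&=(m_i^2-m_j^2)\int_0^1dx\,E .
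\end{aligned}\tag{12}
$$

In the same units, this gives

$$
\begin{aligned}
T^{LL}-T^{RR}&=\int E\,(\bar um_Z^2-um_{Z'}^2),\\
T^{LL}+T^{RR}&=\int E\,\big[m_i^2-m_j^2+\sigma(x-\bar x)u\bar u\Delta\big].
\end{aligned}\tag{13}
$$

The other photon helicity follows from $L\leftrightarrow R$. The four amplitudes are therefore $\mathcal M=\frac{egg_X}{16\pi^2c_W}\langle\varepsilon\varepsilon'\rangle(\pm F+iG_\sigma)$, where

$$
\begin{aligned}
F&=\sum NQ\sum_{ij}\big(z^V_{ij}q^A_{ji}K^+_{ij}+z^A_{ij}q^V_{ji}K^-_{ij}\big),\\
iG_\sigma&=\sum NQ\sum_{ij}\big(z^A_{ij}q^A_{ji}J^+_{ij}+z^V_{ij}q^V_{ji}J^-_{ij}\big),
\end{aligned}\tag{14}
$$

$$
\begin{aligned}
K^\pm_{ij}&=1+\int\frac{x\bar x(\bar um_Z^2-um_{Z'}^2)\pm m_im_j}{D},\\
J^\pm_{ij}&=\int\frac{x\bar x(m_i^2-m_j^2)+(x-\bar x)(\sigma x\bar xu\bar u\Delta\pm m_im_j)}{D}.
\end{aligned}\tag{15}
$$

The constant in $K^\pm$ adds $\mathcal A/2=0$ to $F$. We include it so that each block separately reduces to its Goldstone amplitude as $m_{Z'}\to0$.

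The kernels $K^\pm$ are symmetric in $i,j$, while $J^\pm$ are antisymmetric. Thus $F$ is CP-even, and $G_\sigma$ is CP-odd and requires both complex off-diagonal couplings and unequal masses.

Finally, $|\langle\varepsilon\varepsilon'\rangle|$ equals $2\Delta/m_{Z'}$ for $\sigma=+$ and $2\Delta/m_Z$ for $\sigma=-$. Using $\Gamma=\Delta\sum|\mathcal M|^2/(48\pi m_Z^3)$, we find

$$
\boxed{\ \Gamma(Z\to Z'\gamma)=\frac{\alpha_{\rm EM}\,\alpha\,\alpha_X}{24\pi^2c_W^2}\,\frac{\Delta^3}{m_Z^3}\left[\frac{|F|^2+|G_+|^2}{m_{Z'}^2}+\frac{|F|^2+|G_-|^2}{m_Z^2}\right]\ }\tag{16}
$$

with $\alpha=g^2/4\pi$ and $\alpha_X=g_X^2/4\pi$. This result holds for arbitrary fermion masses and mixings.

It is convenient to define $U_{ij}=m_Z^2\int\bar uE$ and $V_{ij}=m_{Z'}^2\int uE$, with diagonal values $U_i=U(m_i)$ and $V_i=V(m_i)$. Then

$$
K^+_{ii}=2+2U_i,\qquad K^-_{ii}=-2V_i .\tag{17}
$$

These diagonal kernels reproduce both widths of Ref. [7], as shown in Appendix A.

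### B. Heavy fermions

In this subsection, $F$ and $\mathcal A$ refer to a set of blocks whose lightest mass satisfies $m_1>m_Z/2$, so that $D>0$. We separate the non-decoupling part of the kernels:

$$
K^\pm_{ij}=1\pm w_{ij}+U_{ij}-V_{ij}\pm R_{ij},\qquad w_{ij}=\frac{m_im_j\ln(m_i^2/m_j^2)}{m_i^2-m_j^2}\le1,\tag{18}
$$

where $R_{ij}=\int sE\,m_im_j/D_0$. Three observations control the remaining terms.

First, $1/D$ decreases with $u$, so $0\le V_{ij}\le U_{ij}$. The same is true of the difference between $1/D$ at two equal-mass points. Hence $0\le V_i-V_j\le U_i-U_j$ for $m_i\le m_j$.

Second, $D_{ij}=xD_{ii}+\bar xD_{jj}$. Convexity of $1/D$ and the symmetry $x\leftrightarrow\bar x$ give $2U_{ij}\le U_i+U_j$ and $2V_{ij}\le V_i+V_j$.

Third, $0\le R_{ij}\le U_{ij}+V_{ij}$. To prove the upper bound, substitute $x/\bar x=(m_j/m_i)e^\theta$. Then $D_0/(x\bar x)=m_i^2+m_j^2+2m_im_j\cosh\theta\equiv h$ is even in $\theta$, and

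$$
U_{ij}+V_{ij}-R_{ij}=\int_0^1du\,s\int_{-\infty}^\infty d\theta\,\frac{D_0(\theta)-m_im_j}{h(h-s)},\qquad D_0(\theta)=m_im_j\,\frac{m_ie^\theta+m_j}{m_i+m_je^\theta}.
$$

Since $D_0(\theta)D_0(-\theta)=m_i^2m_j^2$, the even part of the numerator is non-negative.

Together, these observations give

$$
0\le K^+_{ij}-(1+w_{ij})\le U_i+U_j,\qquad -(V_i+V_j)\le K^-_{ij}-(1-w_{ij})\le\tfrac12(U_i+U_j).\tag{19}
$$

The corrections are small because $D\ge m^2-m_Z^2/4$, which implies

$$
U(m)\le\frac{m_Z^2}{3(4m^2-m_Z^2)},\qquad V(m)\le\frac{m_{Z'}^2}{3(4m^2-m_Z^2)} .
$$

The non-decoupling form factor $F_\infty$, which is the effective WZ coefficient, follows from $K^\pm\to1\pm w$:

$$
F_\infty=\frac12\sum NQ\Big[\mathrm{tr}\,(z^Lq^L-z^Rq^R)+\sum_{ij}w_{ij}\big(z^R_{ij}q^L_{ji}-z^L_{ij}q^R_{ji}\big)\Big].
$$

To return to the gauge basis, we use $w_{ij}=\int_0^\infty d\omega\,\frac{m_i}{m_i^2+\omega}\frac{m_j}{m_j^2+\omega}$ and define

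$$
Y(\omega)=M(M^\dagger M+\omega)^{-1},\qquad \Pi_{ab}=\int_0^\infty d\omega\,|Y_{ab}(\omega)|^2 .\tag{20}
$$

Then $\sum w_{ij}z^L_{ij}q^R_{ji}=\int d\omega\,\mathrm{tr}(z^LYq^RY^\dagger)=\sum\Pi_{ab}z^L_aq^R_b$, and similarly for the other term. Moreover, $\int d\omega\,YY^\dagger=\int d\omega\,Y^\dagger Y=\mathbb 1$. The entries of $\Pi$ are thus non-negative, and each row and column sums to one. It follows that

$$
\boxed{\ F_\infty=\frac12\sum NQ\sum_{ab}\Pi_{ab}\,(z^L_a+z^R_b)(q^L_a-q^R_b)\ }\tag{21}
$$

The factor multiplying $\Pi_{ab}$ is the contribution of an unmixed Dirac fermion built from $\psi_{La}$ and $\psi_{Rb}$, the case treated in Refs. [4, 6]. By Birkhoff's theorem [15], a doubly stochastic matrix is a convex combination of permutation matrices. The WZ coefficient of any mixed sector is therefore a weighted average over the unmixed pairings of its Weyl fermions. Its range is bounded by the gauge charges alone, whatever the mass hierarchies and phases.

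Equation (19) and the Cauchy-Schwarz inequality bound the error made at finite mass:

$$
|F-F_\infty|\le U(m_1)\sum N|Q|\Big[\mathrm{tr}\big((z^L)^2+(z^R)^2\big)\,\mathrm{tr}\big((q^L)^2+(q^R)^2\big)\Big]^{1/2}.\tag{22}
$$

We can also bound the departure from the anomaly-matching value $F_\infty=\mathcal A$. Suppose that the heavy fermions are vector-like under the SM. Let $M=M_0+M_H$, where $M_0$ conserves $T_3$ and $M_H$ changes it by $\pm1/2$. Equation (21) gives

$$
\mathcal A-F_\infty=\frac12\sum NQ\sum_{ab}\Pi_{ab}(z^L_a-z^R_b)(q^L_a+q^R_b).
$$

Let $\delta q$ be the difference between the largest and smallest $U(1)$ charges in a block. Because $\mathrm{tr}\,z^L=\mathrm{tr}\,z^R$, we may shift all charges in the block so that $|q^L_a+q^R_b|\le\delta q$. Because $z^L_a-z^R_b$ is a multiple of $1/2$, its modulus is at most $2(z^L_a-z^R_b)^2$. We then compare the two identities

$$
\begin{aligned}
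\sum_{ab}\Pi_{ab}(z^L_a-z^R_b)^2&=\sum_{ij}\big[2(1-w_{ij})|z^V_{ij}|^2+2(1+w_{ij})|z^A_{ij}|^2\big],\\
\tfrac14\|M_H\|^2=\|z^LM-Mz^R\|^2&=\sum_{ij}\big[(m_i-m_j)^2|z^V_{ij}|^2+(m_i+m_j)^2|z^A_{ij}|^2\big],
\end{aligned}
$$

where $\|X\|^2=\mathrm{tr}X^\dagger X$. The inequalities $2m_im_j/(m_i^2+m_j^2)\le w_{ij}\le1$ imply $2(1\mp w_{ij})\le(m_i\mp m_j)^2/m_1^2$. Hence, for any electroweak representations,

$$
|F_\infty-\mathcal A|\le\sum N|Q|\,\delta q\,\frac{\|M_H\|^2}{4m_1^2}.\tag{23}
$$

The constant is optimal, as the degenerate example in Appendix A shows.

### C. $U(1)_B$

We now take the model of Sec. II B with $m_1>m_Z/2$. Define $\Sigma^\chi=\Omega_\chi^\dagger\sigma_3\Omega_\chi$ and $\Sigma^{V,A}=(\Sigma^L\pm\Sigma^R)/2$. Equation (4) becomes

$$
z^V=z_0-\tfrac14\Sigma^V,\qquad z^A=-\tfrac14\Sigma^A,\qquad q^V=\tfrac12-\tfrac32\Sigma^A,\qquad q^A=-\tfrac32\Sigma^V .
$$

With these couplings, $G_\sigma$ depends only on $J^+_{ij}-J^-_{ij}=2(W_{ij}-W_{ji})$, so it is independent of $\sigma$. Writing $F=-\frac32(\kappa-\kappa_0)$ and $G_\sigma=-\frac32\tilde\kappa$, we obtain

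$$
\Gamma=\Gamma_0\big(|\kappa-\kappa_0|^2+\tilde\kappa^2\big),\qquad \Gamma_0=\frac{3\alpha_{\rm EM}\,\alpha\,\alpha_X}{32\pi^2c_W^2}\,\frac{\Delta^3(m_Z^2+m_{Z'}^2)}{m_Z^5\,m_{Z'}^2}.\tag{24}
$$

For a light $Z'$, $\Gamma_0$ is the width predicted by anomaly matching.

The quarks give $\kappa_0=-\frac23\sum_qQ_qT_3^qV(m_q)$, with $T_3^q=\pm1/2$. Neglecting the five light quark masses and setting $r=m_{Z'}^2/m_Z^2$,

$$
\kappa_0=\frac79\,\frac{r}{1-r}\left[\frac{\ln(1/r)}{1-r}-1\right]-\frac29V(m_t).\tag{25}
$$

The first term is $\frac79\int_0^1du\,um_{Z'}^2/s$, which lies between $7r/18$ and $7/18$. Since $0\le V(m_t)<0.03\,r$, we have $0<\kappa_0<7/18$.

The anomalons give the real quantities

$$
\begin{aligned}
\kappa&=\tfrac14\sum_{ij}\big(|\Sigma^V_{ij}|^2K^+_{ij}+|\Sigma^A_{ij}|^2K^-_{ij}\big)+c,\\
c&=-2z_0\Sigma^V_{11}(U_1-U_2)+\tfrac16\Sigma^A_{11}(V_1-V_2),\\
\tilde\kappa&=\tfrac12(W_{12}-W_{21})\,\mathrm{Im}\,(\Sigma^L_{12}\Sigma^R_{21}).
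\end{aligned}\tag{26}
$$

Let $n_{ij}=|\Sigma^L_{ij}|^2+|\Sigma^R_{ij}|^2$. This matrix is symmetric, and $\sum_jn_{ij}=2$ because $(\Sigma^\chi)^2=1$. The complex combination $\zeta=\kappa+i\tilde\kappa$ is

$$
\zeta=\frac12+\frac18\sum_{ij}n_{ij}(U_{ij}-V_{ij})+\frac12\sum_{ij}\Sigma^L_{ij}\Sigma^R_{ji}W_{ij}+c .\tag{27}
$$

Using $2|\Sigma^L_{ij}\Sigma^R_{ji}|\le n_{ij}$ and then Eq. (19),

$$
\big|\zeta-\tfrac12-c\big|\le\tfrac18\sum_{ij}n_{ij}(K^+_{ij}-1)\le\tfrac12(1+U_1+U_2).
$$

In addition, $|c|\le(2|z_0|+\frac16)(U_1-U_2)\le\frac12(U_1-U_2)$. For all complex Yukawa couplings, the anomalon amplitude is thus confined to a disk:

$$
\big|\zeta-\tfrac12\big|\le\tfrac12+U(m_1).\tag{28}
$$

The rightmost point of the disk, $\zeta=1+U(m_1)$, is reached by unmixed degenerate anomalons. It is also the point farthest from $\kappa_0<1/2$. Therefore

$$
\boxed{\ \Gamma(Z\to Z'_B\gamma)\le\Gamma(Z\to Z'_B\gamma)\Big|_{\mu=0,\ m_L=m_E=m_1}\ }\tag{29}
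$$

The width of Ref. [7] is thus the exact maximum over the model at fixed $g_X$, $m_{Z'}$ and $m_1$. With light quark masses restored, the argument requires only $\mathrm{Re}\,\kappa_0\le1/2$, since $(\mathrm{Im}\,\kappa_0)^2$ adds equally to both sides.

For a lower bound, we compare $\kappa$ with its heavy limit $\kappa_\infty$. Equations (17) and (19), together with $\sum_j|\Sigma^A_{ij}|^2\le1$, give

$$
\kappa-\kappa_\infty\ge\tfrac12(\Sigma^V_{11})^2U_1-2|z_0\Sigma^V_{11}|U_1-\tfrac12(V_1+V_2)-\tfrac16(V_1-V_2).
$$

Minimizing over $\Sigma^V_{11}$ and using $V_2\le V_1$ yields

$$
\kappa\ge\kappa_\infty-V(m_1)-2z_0^2\,U(m_1).\tag{30}
$$

It remains to evaluate the heavy limit. We introduce the positive, decreasing functions $j_n(t)=\int_0^\infty dy\,y^n/(1+2y\cosh t+y^2)^2$ for $n=1,2$:

$$
j_1=\frac{t\cosh t-\sinh t}{2\sinh^3t},\qquad j_2=\frac{\sinh t\cosh t-t}{2\sinh^3t}.\tag{31}
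$$

They satisfy $j_1+j_2\cosh t=\frac12$ and $j_1\cosh t+j_2=\frac12w_{12}$, where $w_{12}=t/\sinh t$. In the heavy limit, $W_{ii}=\frac12$, $W_{12}+W_{21}=w_{12}$ and $W_{12}-W_{21}=2j_1\sinh t$. With $d_0=\Sigma^L_{11}\Sigma^R_{11}$ and $d_1=\Sigma^L_{12}\Sigma^R_{21}$, Eq. (27) becomes

$$
\zeta_\infty=\tfrac12\big(1+d_0+w_{12}\,\mathrm{Re}\,d_1\big)+ij_1\sinh t\ \mathrm{Im}\,d_1 .
$$

Evaluating $\mathrm{tr}(M^{-1}\sigma_3M\sigma_3)$ and $\mathrm{tr}(M^\dagger\sigma_3M\sigma_3)$ in both bases gives

$$
\begin{aligned}
1-\xi&=d_0+\cosh t\ \mathrm{Re}\,d_1+i\sinh t\ \mathrm{Im}\,d_1,\\
\cosh t-\frac{\mu^2}{m_1m_2}&=d_0\cosh t+\mathrm{Re}\,d_1 .
\end{aligned}
$$

Adding $j_1$ times the first relation to $j_2$ times the second eliminates all mixing angles:

$$
\boxed{\ \kappa_\infty+i\tilde\kappa_\infty=1-j_1(t)\,\xi-j_2(t)\,\frac{\mu^2}{m_1m_2}\ }\tag{32}
$$

The real part multiplies the WZ structure $Z_\mu Z'_\nu\tilde F^{\mu\nu}$. The imaginary part, $\tilde\kappa_\infty=-j_1\,\mathrm{Im}\,\xi$, multiplies the CP-odd operator $Z_\mu Z'_\nu F^{\mu\nu}$. It is invariant under rescaling of $M$ and so does not decouple either. An effective Lagrangian containing only Levi-Civita terms misses this contribution.

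## IV. Higgs and collider constraints on the anomalons

The parameter $\xi$ is the quantity that controls $h\to\gamma\gamma$ through the Higgs low-energy theorem [16]. Equation (32) therefore ties the exotic $Z$ decay to a measured rate. As in Ref. [7], we neglect the Higgs portal coupling and adopt the LEP limit $m_1\ge90$ GeV [17].

At finite mass, the anomalons shift the CP-even diphoton amplitude $A_{\rm SM}\simeq-6.5$ by $\delta A=\xi_1A_1+\xi_2A_2$. Here $A_i$ is the standard spin-1/2 loop function [18], which obeys $4/3\le A_2\le A_1\le1.53$ for $m_1\ge90$ GeV. The couplings are $\xi_i=\mathrm{Re}(\Omega_L^\dagger M_H\Omega_R)_{ii}/m_i$, and they sum to $\mathrm{Re}\,\xi$.

The matrix $M_H=(M-\sigma_3M\sigma_3)/2$ has operator norm at most $m_2$, so $\xi_2\le1$. Hence $\delta A\ge A_1\mathrm{Re}\,\xi-(A_1-A_2)$, which gives

$$
\mathrm{Re}\,\xi\le1-\frac{4/3-\delta A}{A_1}.\tag{33}
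$$

The ATLAS diphoton signal strength is $1.04^{+0.10}_{-0.09}$ [19]. For real Yukawa couplings and an amplitude with the SM sign, its $2\sigma$ lower limit implies $\delta A\le0.48$, and thus $\mathrm{Re}\,\xi\le0.45$.

We now minimize $\kappa_\infty$ over all complex $M$ satisfying

$$
\mathrm{Re}\,\xi\le\xi_0,\qquad \mu\le\eta\,m_1,
$$

where $0\le\xi_0<2$ and $\eta^2\ge\xi_0$. From Eqs. (3) and (5),

$$
m_1^2+m_2^2-\mu^2=|m_L|^2+|m_E|^2\ge2|m_Lm_E|=|2-\xi|\,m_1m_2 .
$$

Thus $\mu^2/(m_1m_2)\le2\cosh t-2+\mathrm{Re}\,\xi$. Substituting in Eq. (32) gives

$$
\kappa_\infty\ge\big(1-\tfrac12\mathrm{Re}\,\xi\big)\,\phi(t),\qquad \phi(t)=2(j_1+j_2)=\frac{1+t/\sinh t}{1+\cosh t}.\tag{34}
$$

Let $t_0\ge0$ solve $(e^{t_0}-1)^2+\xi_0e^{t_0}=\eta^2$. For $t\le t_0$, Eq. (34) is at least $(1-\xi_0/2)\phi(t_0)$, because $\phi$ decreases.

For $t\ge t_0$, Eq. (32) gives $\kappa_\infty\ge1-j_1\xi_0-j_2\eta^2e^{-t}$. This expression increases with $t$, and at $t_0$ it takes the same value $(1-\xi_0/2)\phi(t_0)$. In both cases,

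$$
\boxed{\ \kappa_\infty\ge\kappa_{\min}=\Big(1-\frac{\xi_0}{2}\Big)\frac{1+t_0/\sinh t_0}{1+\cosh t_0}\ }\tag{35}
$$

The bound is optimal. Equality holds for the real matrix with $m_2=e^{t_0}m_1$ and

$$
m_L=m_E=\sqrt{(1-\xi_0/2)\,m_1m_2},\qquad \mu_1+\mu_2=m_2-m_1,\qquad \mu_1\mu_2=-\tfrac12\xi_0m_1m_2 .
$$

## V. Range of the width and coupling limits for $U(1)_B$

Combining Eqs. (24), (29), (30) and (35), with $\kappa_0$ from Eq. (25), we obtain bounds valid at finite anomalon masses:

$$
\big[\kappa_{\min}-\kappa_0-V(m_1)-2z_0^2U(m_1)\big]_+^2\ \le\ \frac{\Gamma}{\Gamma_0}\ \le\ \big[1+U(m_1)-\kappa_0\big]^2,\tag{36}
$$

where $[y]_+=\max(y,0)$. For $m_1\ge90$ GeV, we have $U\le0.116$, $V\le0.116\,r$ and $2z_0^2U<10^{-4}$. Table I evaluates Eq. (36) in this range.

| $\eta$ | $\kappa_{\min}$ | $\Gamma/\Gamma_0$ for $r\to0$ | $\Gamma/\Gamma_0$ for $m_{Z'}=30$ GeV |
|---|---|---|---|
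| 1 | 0.72 | 0.52 – 1.25 | 0.32 – 0.96 |
| 2 | 0.56 | 0.32 – 1.25 | 0.17 – 0.96 |
| 4 | 0.37 | 0.14 – 1.25 | 0.049 – 0.96 |
| 8.1 | 0.21 | 0.044 – 1.25 | 0.003 – 0.96 |

*Table I. Bounds on the width for $\xi_0=0.45$ and $m_1\ge90$ GeV, rounded outward.*

Let $\bar y^2=|y_1|^2+|y_2|^2$. The row $\eta=2$ covers all $\bar y\le1$, and the last row covers all $\bar y\le4\pi/3$, the maximal Yukawa coupling used in Ref. [7].

Since $\Gamma_0\propto g_X^2$, these results translate directly to the coupling-mass plane. For a light $Z'_B$ with given decay modes, a limit on $g_X$ derived from anomaly matching weakens by at most a factor of $1.8$ for $\bar y\le1$, and $4.8$ for $\bar y\le4\pi/3$. For $\bar y\le1$, we also have $\kappa_{\min}>7/18+0.117$. The decay is then irreducible at every $m_{Z'}<m_Z$.

Some restriction on $\bar y$ is necessary for this conclusion. Consider the real family

$$
\mu_2=0,\qquad m_L=m_E=\sqrt{m_1m_2},\qquad \mu_1=m_2-m_1,
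$$

at fixed $m_1$. It has $\tilde\kappa=0$ and $\xi=0$, so the leading correction to $h\to\gamma\gamma$ is absent.

At $m_2=m_1$, we have $\kappa=1+U_1>\kappa_0$. As $m_2\to\infty$, $\Sigma^V\to0$ and $\Sigma^A\to\mathrm{diag}(-1,1)$, so Eq. (26) gives $\kappa\to-\frac23V_1<\kappa_0$. By continuity, for every $m_{Z'}<m_Z$ there is a finite $m_2$ at which all four helicity amplitudes vanish. Restoring the light quark masses leaves only their absorptive contribution, $\Gamma_0(\mathrm{Im}\,\kappa_0)^2$.

In the heavy limit, the zero occurs at $\phi(t)=\kappa_0$. For $m_{Z'}=80$ GeV, this estimate gives $m_2/m_1\approx7$, or $y_1\approx3$ for $m_1$ near the LEP limit. We have not tested such points against electroweak precision data or LHC searches, which also depend on the neutral anomalons. Those constraints may exclude the zeros, but they cannot weaken Eq. (36).

## VI. Conclusions

We have derived the one-loop $Z\to Z'\gamma$ width for arbitrary fermion mass matrices. It contains one CP-even and two CP-odd form factors. For heavy fermions in any representation, the CP-even form factor is an average over unmixed pairings. For SM vector-like anomalons, its departure from anomaly matching obeys Eq. (23).

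In the minimal $U(1)_B$ model, mixing cannot raise the rate above the unmixed result at the same lightest charged mass. The Higgs diphoton rate, the LEP mass limit and a bound on the Yukawa couplings together limit how far it can fall. Searches for this decay can therefore be interpreted without setting the anomalon Higgs couplings to zero. Higher-loop corrections and tree-level $Z'$ mixing lie outside our analysis.

## Appendix A: Comparison with earlier results and with Goldstone boson equivalence

**Diagonal couplings.** For equal masses, the Passarino-Veltman functions [20] satisfy $2C_0=-\int1/D$ and $\delta B_0\equiv B_0(m_Z^2)-B_0(m_{Z'}^2)=\int_0^1dx\,[\ln D]_{u=0}^{u=1}$. Using $\partial_u\ln D=\Delta E$ and $\partial_s(s\ln D)=\ln D+1-m^2/D$, we find

$$
V=\frac{m_{Z'}^2}{\Delta}\Big[1+\frac{m_Z^2}{\Delta}\delta B_0+2m^2C_0\Big],\qquad 1+U=-\frac{m_{Z'}^2}{\Delta}\Big[1+\frac{m_Z^2}{\Delta}\delta B_0+2m^2\frac{m_Z^2}{m_{Z'}^2}C_0\Big].
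$$

The SM fermions contribute $-\sum_fN_fQ_fT_3^fq_fV(m_f)$ to $F$, and unmixed degenerate anomalons contribute $-\frac32(1+U)$. The constants in the brackets cancel in the anomaly-free sum. Equation (16) then gives the $U(1)_{B-L}$ and $U(1)_B$ widths of Ref. [7], including their normalization.

**Degenerate heavy anomalons.** Reference [10] considers $M=m(\cos\theta+i\sigma_1\sin\theta)$ and finds a Goldstone coupling reduced by $(1+\cos2\theta)/2$. For this matrix, $t=0$ and $\xi=\mu^2/m^2=2\sin^2\theta$. Since $j_1(0)=1/6$ and $j_2(0)=1/3$, Eq. (32) gives $\zeta_\infty=\cos^2\theta$, in agreement. Both sides of Eq. (23) equal $\frac32\sin^2\theta$ here, so that bound is saturated.

**Other anomalon spectra.** The minimal spectra of Ref. [9] form two families. The first contains a Dirac $n$-plet and a Dirac $(n+1)$-plet, with hypercharges $(n+1)/2$ and $n/2$. Each charge $Q=1,\dots,n$ gives a $2\times2$ block with the structure of Eq. (4), up to a common normalization and terms proportional to the identity. Those terms drop out in the heavy limit, so

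$$
\zeta_\infty=\sum_{Q=1}^n\frac{2Q}{n(n+1)}\,\zeta^{(Q)}_\infty ,
$$

with each $\zeta^{(Q)}_\infty$ given by Eq. (32).

The second family contains one Dirac and one Majorana multiplet. Only its doublet-triplet member allows Higgs mixing among the charged states, and this gives a single block of the same type. By convexity, $|\zeta_\infty-\frac12|\le\frac12$ for every model in the classification.

This disk bound does not extend to all anomalon sectors. Shifting the anomalon hypercharges of Sec. II B by $\mathcal Y$, as in Ref. [10], gives two blocks with weights $1-\mathcal Y$ and $\mathcal Y$. For $\mathcal Y=2$, $\kappa_\infty$ ranges over $[-1,2]$, as allowed by Eq. (21).

**Goldstone boson equivalence.** We finally check the unequal-mass kernels at $m_{Z'}=0$, where $s=\bar u\Delta$. For $\varepsilon'\to p$, the $Z'$ vertex should be equivalent to the Goldstone vertex

$$
(q^L_{ji}m_i-q^R_{ji}m_j)P_R+(q^R_{ji}m_i-q^L_{ji}m_j)P_L .
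$$

Take a left-handed $Z$ vertex and $f=fP_R$. By Eq. (8), a scalar vertex $P_R$ gives $m_i\int(x^2+x\bar x\bar u)/D$, and $P_L$ gives $-m_j\int x\bar xu/D$, in units of $\langle\varepsilon p\rangle$. The coefficient of $z^L_{ij}q^R_{ji}$ is then $-W_{ij}$, as in Eq. (10). The coefficient of $z^L_{ij}q^L_{ji}$ is

$$
\int\frac{xm_i^2-x\bar xu\,(m_i^2-m_j^2)}{D}.
$$

Equation (14) gives $\frac14(K^++K^-+J^++J^-)$ for this coefficient, with $\sigma=+$. Using $\int(x-\bar x)=0$ and the second line of Eq. (12), the difference between the two expressions is

$$
\frac12\int E\big[(\bar u-u)(m_i^2-m_j^2)+(x-\bar x)\bar us\big]=\frac12\int(x-\bar x)\big[(\bar u-u)\ln D+usE\big].
$$

This vanishes by the first line of Eq. (12).
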